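# Distal simplicity and quasi-simplicity of flows and their time-one maps: short proofs and a counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theorem of Kułaga-Przymus states that an ergodic flow is 2-fold distally simple, or 2-fold quasi-simple, if and only if one (equivalently, each) of its ergodic time-$t$ maps is. We give a short proof of the distal statement at full strength. The quasi-simple statement is false as stated: we construct a weakly mixing flow that is not 2-fold quasi-simple although its time-one map is. We give short proofs of the valid quasi-simple implications. We also show that the equivalence holds when one time is replaced by two rationally independent times.

## 1. Introduction

A *system* is a probability-preserving Borel action of $\mathbb Z$ or $\mathbb R$ on a standard Borel space. Factors are identified with invariant σ-algebras modulo null sets.

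An extension $Z\to Y$ of ergodic systems is *isometric* if it is a skew product $Y\times G/H$ given by a cocycle into a compact metrizable group $G$. It is *distal* if $Z$ is reached from $Y$ by a transfinite tower of isometric extensions, with joins at limit ordinals.

An ergodic system is *2-fold quasi-simple* (2-QS) if every ergodic 2-fold self-joining other than the product measure is isometric over both coordinates [RT]. Replacing "isometric" by "distal" defines *2-fold distal simplicity* (2-DS), a notion of del Junco and Lemańczyk (see [K]).

Let $\mathcal T=(T_t)$ be an ergodic flow on $(X,\mu)$. For a property P, consider the conditions:

1. **(i)** $\mathcal T$ has P.
2. **(ii)** Every ergodic $T_t$ has P.
3. **(iii)** Some ergodic $T_t$ has P.

### Previous work

Del Junco and Rudolph [JR] showed that simplicity passes from a weakly mixing flow to its time-one map. The main theorem of Kułaga-Przymus [K, Theorem 1.1] states that (i)–(iii) are equivalent both for 2-DS and for 2-QS. Her proof uses estimates for a specially constructed metric on joinings, a compactness criterion involving $N$-fold self-joinings, and a case analysis of ergodic decompositions. A second proof for 2-DS [K, Appendix B] uses separating sieves and infinite self-joinings, in four cases. I know of no later proof or correction.

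### Results

**Theorem A.** *For 2-DS, conditions* (i), (ii), (iii) *are equivalent. For 2-QS,* (i) ⇔ (ii) ⇒ (iii).

**Theorem B.** *There is a weakly mixing flow $\mathcal T$ such that $T_1$ is 2-QS and $\mathcal T$ is not 2-QS.*

So the theorem of [K] cannot be proved in its stated form, and Theorem A contains every implication in it that is true. The false implication can be repaired as follows.

**Theorem C.** *An ergodic flow is 2-QS if and only if $T_a$ and $T_b$ are ergodic and 2-QS for some rationally independent $a,b$. If the flow is not weakly mixing, one such time suffices.*

The proof of Theorem A is new, as are Theorems B and C. That proof consists of three short lemmas: an inequality between atoms of a spectral measure, an application of Fubini's theorem, and a suspension. It needs no topology on joinings, no sieves and no case analysis. The first lemma also proves [K, Theorem 1.4] on Furstenberg–Zimmer decompositions. No result of [K] is used.

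## 2. Classical facts

Write $e(t)=e^{2\pi it}$. Let $Z\to Y$ be an extension of ergodic systems, with action $(S_t)$, where $t$ ranges over $\mathbb Z$ or $\mathbb R$. We use the two basic facts of Furstenberg–Zimmer theory [F, Z1, Z2]; see also [EHK]. Each concerns one fixed acting group.

An *eigenfunction over $Y$* is a measurable map $F:Z\to\mathbb C^d$ such that $F\circ S_t=A_tF$ for each $t$, where $A_t$ is a $Y$-measurable unitary matrix.

**(F1)** *$Z$ is isometric over $Y$ if and only if it is generated by $Y$ and countably many eigenfunctions over $Y$.*

Hence there is a largest factor $K(Z|Y)$ of $Z$ that is isometric over $Y$. Also, if a factor $Y'$ is isometric over $Y$, then $Y'\vee D$ is isometric over $Y\vee D$ for every factor $D$.

For bounded $f$ put
$$
c_f(t)=\big\|E(f\circ S_t\cdot\bar f\mid Y)\big\|_2^2 .
$$
This is the autocorrelation function of $f\otimes\bar f$ on the relative product $Z\times_YZ$. Call $f$ *weakly mixing over $Y$* if $c_f$ has Cesàro mean zero. In that case the mean ergodic theorem on $Z\times_YZ$ shows that $\|E(f\circ S_t\cdot h\mid Y)\|_2$ has mean zero for every bounded $h$.

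**(F2)** *A bounded $f$ is weakly mixing over $Y$ if and only if $E(f\mid K(Z|Y))=0$. In particular, $Z$ is isometric over $Y$ if and only if the only such $f$ is $0$.*

Iterating $Y\mapsto K(Z|Y)$, with joins at limit ordinals, gives the *canonical tower*. It stops at a factor $D$ with $K(Z|D)=D$. Then $Z\to D\to Y$ is the Furstenberg–Zimmer decomposition.

We also need the following standard consequence, and include its proof.

**(F3)** *If $\widetilde Z\to Z\to Y$ are ergodic and $\widetilde Z$ is distal over $Y$, then so is $Z$.*

*Proof.* Let $D$ be the top of the canonical tower of $Z$ over $Y$, and let $\mathcal H=\{f\in L^\infty(Z):E(f|D)=0\}$. By (F2), every $f\in\mathcal H$ is weakly mixing over $D$. Joining $D$ to a distal tower for $\widetilde Z$ gives a distal tower $(D_\alpha)$ from $D$ to $\widetilde Z$.

Suppose $\mathcal H\perp L^2(D_\alpha)$. Then $E(\cdot|D_\alpha)=E(\cdot|D)$ on $L^\infty(Z)$, so every $f\in\mathcal H$ is weakly mixing over $D_\alpha$. By (F2), $\mathcal H\perp L^2(D_{\alpha+1})$. Orthogonality passes to limit ordinals. Thus $\mathcal H=0$ and $Z=D$. ∎

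Finally, an ergodic flow has at most countably many non-ergodic time-$t$ maps, because it has at most countably many eigenvalues. If it is weakly mixing, so are all its time-$t$ maps with $t\neq0$.

## 3. Proof of Theorem A

**Lemma 1.** *Let $Z\to Y$ be an extension of flows with $S_1$ ergodic. Then $K(Z|Y)$ is the same for the flow and for $S_1$.*

*Proof.* For bounded $f$, write $c_f(t)=\int e(t\xi)\,d\sigma(\xi)$, where $\sigma$ is the spectral measure of $f\otimes\bar f$. The mean of $c_f$ over $\mathbb R$ is $\sigma(\{0\})$, and its mean over $\mathbb Z$ is $\sigma(\mathbb Z)$. Since $c_f\ge0$,
$$
\sigma(\{k\})=\lim_{N\to\infty}\frac1N\int_0^Nc_f(t)e(-kt)\,dt\le\sigma(\{0\})\qquad(k\in\mathbb Z).
$$
So the two means vanish together, and (F2) applies. ∎

By transfinite induction, the two canonical towers agree at every level. This proves [K, Theorem 1.4].

Now let $\mathcal T$ be a flow on $(X,\mu)$ with $T_1$ ergodic. Put $Z=X\times X$ and $S_t=T_t\times T_t$, and let $\pi:Z\to X$ be either coordinate. For an ergodic self-joining $\lambda$ of $T_1$, define
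$$
\lambda_s=(S_s)_*\lambda,\qquad \bar\lambda=\int_0^1\lambda_s\,ds .
$$
This familiar average has three properties.

* **(a)** $\bar\lambda$ is an ergodic self-joining of $\mathcal T$. Indeed, a flow-invariant set has the same measure, 0 or 1, for every $\lambda_s$.
* **(b)** Every ergodic self-joining $\rho$ of $\mathcal T$ has this form. Its $S_1$-ergodic components $\lambda$ are joinings because $T_1$ is ergodic. Since $\rho$ is the average of the corresponding measures $\bar\lambda$, almost all of these equal $\rho$.
* **(c)** If $\bar\lambda$ is $S_1$-ergodic, then $\lambda_s=\bar\lambda$ for almost every $s$, so $\lambda=\bar\lambda$. In particular, $\bar\lambda=\mu\otimes\mu$ if and only if $\lambda=\mu\otimes\mu$, since the first equality forces $\mathcal T$, and hence $T_1$, to be weakly mixing.

**Lemma 2.** *If the flow $(Z,\bar\lambda)$ is isometric (respectively distal) over $X$, then so is the automorphism $(Z,\lambda,S_1)$.*

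*Proof.* Take a tower $(Z_\alpha)_{\alpha\le\eta}$ for the flow, with $\eta=1$ in the isometric case. By separability we may assume that $\eta$ is countable. By (F1), choose countable families $\mathcal F_\alpha$ of Borel eigenfunctions generating $Z_{\alpha+1}$ over $Z_\alpha$. Let $\mathcal B_\alpha$ be the uncompleted σ-algebra generated by $\pi$ and $\bigcup_{\beta<\alpha}\mathcal F_\beta$.

The following countably many identities hold $\bar\lambda$-almost everywhere:

* $F\circ S_{\pm1}=A^F_\pm F$ for $F\in\mathcal F_\alpha$, with suitable $\mathcal B_\alpha$-measurable unitary matrices $A_\pm^F$;
* $1_B=1_{B'}$ for $B$ in a countable family generating the Borel sets of $Z$, with suitable $B'\in\mathcal B_\eta$.

By Fubini's theorem there is an $s$ for which they all hold $\lambda_s$-almost everywhere. By (F1), the $\mathcal B_\alpha$ then form a tower of isometric extensions, of length $\eta$, from $X$ to $(Z,\lambda_s,S_1)$. The pair $(S_s,T_s)$ is an isomorphism from the extension $(Z,\lambda)\to X$ to the extension $(Z,\lambda_s)\to X$. ∎

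**Lemma 3.** *If $(Z,\lambda,S_1)$ is distal over $X$, then so is the flow $(Z,\bar\lambda)$.*

*Proof.* For an ergodic automorphism $(Y,Q)$, let $Y^\sharp=Y\times[0,1)$ be its suspension, the ergodic flow
$$
(y,s)\mapsto(Q^{\lfloor s+t\rfloor}y,\{s+t\}).
$$
Suspension preserves joins of factors. It also preserves isometric extensions: a cocycle $\alpha(n,y)$ becomes $\alpha(\lfloor s+t\rfloor,y)$. So the suspension $Z^\sharp$ of $(Z,\lambda,S_1)$ is distal over $X^\sharp$. Consider the commuting square of flows
$$
\begin{array}{ccc}
Z^\sharp&\xrightarrow{\ (z,s)\mapsto S_sz\ }&(Z,\bar\lambda)\\
\downarrow&&\downarrow\\
X^\sharp&\xrightarrow{\ (x,s)\mapsto T_sx\ }&X .
\end{array}
$$
The map $(x,s)\mapsto(T_sx,s)$ identifies $X^\sharp$ with the product of $\mathcal T$ and the translation flow on $\mathbb R/\mathbb Z$. So the bottom arrow is isometric, and $Z^\sharp$ is distal over $X$. By (F3), so is $(Z,\bar\lambda)$. ∎

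The identification of $X^\sharp$ is classical. It is used in [K, Appendix B] for the case where $\lambda$ is a graph joining.

**Proof of Theorem A.** We may assume that $X$ is nontrivial, so that any ergodic time can be rescaled to 1.

For both properties, (i) ⇒ (ii) follows from (a), (c) and Lemma 2. The implication (ii) ⇒ (iii) holds because ergodic times exist.

For 2-DS, (iii) ⇒ (i) follows from (b), (c) and Lemma 3.

For 2-QS, assume (ii), and let $\rho\ne\mu\otimes\mu$ be an ergodic self-joining of $\mathcal T$. Choose $t\neq0$ such that $(\rho,T_t\times T_t)$ is ergodic. Then $T_t$ is ergodic, so $\rho$ is isometric over each coordinate for $T_t\times T_t$. By Lemma 1, the same holds for the flow. ∎

## 4. Proof of Theorem B

Lemma 3 lengthens a tower by one circle extension. We now show that this extra step can be unavoidable. We use three classical existence results.

* There is a weakly mixing flow $Y$ on a nonatomic space whose only ergodic 2-fold self-joinings are the product measure and the graphs of its time-$r$ maps [JP].
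* $Y$ is a special flow under a roof bounded away from zero [A]. Subdividing the roof, we may assume that it is at most 1. Call the base $\Sigma\subset Y$.
* An ergodic automorphism of a nonatomic probability space has an ergodic extension by any given compact metrizable group [Z3].

Put $G=SU(2)$. Take an ergodic $G$-extension of the return map on $\Sigma$, and form the special flow over it with the same roof. This is an ergodic flow $(V_t)$ on $W=Y\times G$. It commutes with the right translations $w=(y,g)\mapsto wk=(y,gk)$.

### Step 1. The flow $V$ is weakly mixing, and every ergodic self-joining of $V_1$ is the product measure or the graph of an automorphism

This is a special case of results in [JR]. Here is a direct proof.

If $h$ is an eigenfunction of $V$, ergodicity gives $h(wk)=\chi(k)h(w)$ for a continuous homomorphism $\chi:G\to S^1$. For $G=SU(2)$, $\chi$ is trivial. So $h$ is an eigenfunction on $Y$, and is constant.

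Let $\rho$ be an ergodic self-joining of $V$. Average its right translates over $G\times G$. Depending on the projection of $\rho$ to $Y\times Y$, the result is one of the following:

* the product measure, which is ergodic;
* for some $r$, the average over $k\in G$ of the graph joinings of $w\mapsto (V_rw)k$.

By uniqueness of the ergodic decomposition, some translate of $\rho$ is the product measure or the graph of an automorphism. Hence so is $\rho$. All such joinings are weakly mixing, and therefore ergodic for $V_1\times V_1$. By (a) and (c), every ergodic self-joining of $V_1$ is one of them.

### Step 2. Definition of the flow

Put
$$
d_u=\begin{pmatrix}e(u)&0\\0&e(-u)\end{pmatrix},\qquad
j=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
R_tw=(V_tw)d_t .
$$
Then $R$ is a flow with $R_1=V_1$. (This twist appears in [K, §4.2].) Since $d_{-s}j=jd_s$,
$$
R_s(wd_u)=(R_sw)d_u,\qquad R_s(wj)=(R_sw)\,j\,d_{2s}. \tag{1}
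$$

For $w=(y,g)$, let $\theta(w)=v/|v|$, where $v$ is the first nonzero entry in the first column of $g$. Then $\theta$ is Borel and everywhere defined, and $\theta(wd_u)=e(u)\theta(w)$.

For $t\ge0$ put
$$
I_t(w)=\{s\in(0,t]:R_sw\in\Sigma\times G\},\qquad N_t(w)=\#I_t(w),\qquad
\varphi_t(w)=\prod_{s\in I_t(w)}\theta(R_sw).
$$
The finite set $I_t(w)$ depends only on $y$. Since the roof is at most 1, we have $N_t\ge\lfloor t\rfloor$. Setting $\varphi_{-t}=\overline{\varphi_t\circ R_{-t}}$ makes $\varphi$ a Borel cocycle for $R$. By (1),
$$
\varphi_t(wd_u)=e\big(uN_t(w)\big)\,\varphi_t(w)\qquad(t\ge0). \tag{2}
$$

Our flow acts on $X=W\times S^1$, with the product measure $\mu$, by
$$
T_t(w,z)=(R_tw,\ \varphi_t(w)z).
$$
The cocycle is a cross-section version of Glasner's affine cocycle ([G]; see [K, §5.1]).

### Step 3. $T_1$ is weakly mixing

Let $\sum_kh_k(w)z^k$ be an eigenfunction of $T_1$ with eigenvalue $c$. Then
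$$
h_k(R_nw)\,\varphi_n(w)^k=c^nh_k(w)\qquad(n\ge1).
$$
By Step 1, $h_0$ is constant. Fix $k\ne0$, and for $m\in\mathbb Z$ put
$$
a_m(w)=\Big|\int_0^1h_k(wd_u)e(-mu)\,du\Big| .
$$
By (1), (2) and the Riemann–Lebesgue lemma, for almost every $w$,
$$
a_m(R_nw)=a_{m+kN_n(w)}(w)\longrightarrow0\qquad(n\to\infty).
$$
Poincaré recurrence gives $a_m=0$ almost everywhere, for every $m$. So $h_k=0$, and the eigenfunction is constant. Thus $T_1$ and $\mathcal T$ are weakly mixing.

### Step 4. $T_1$ is 2-QS

Let $\lambda$ be an ergodic self-joining of $T_1$, with coordinates $x=(w,z)$ and $x'=(w',z')$. Apply Step 1 to its projection to $W\times W$.

If the projection is the product measure, the average of $\lambda$ over all rotations of $(z,z')$ is $\mu\otimes\mu$. This measure is ergodic by Step 3 and invariant under those rotations, so $\lambda=\mu\otimes\mu$.

Otherwise $w'=Qw$ almost surely, for an automorphism $Q$. The joining is then generated by $x$ and $z'$, and
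$$
z'\circ(T_1\times T_1)=\varphi_1(Qw)\,z'.
$$
By (F1), it is isometric over the first coordinate. The same argument applies to the second coordinate.

### Step 5. $\mathcal T$ is not 2-QS

The map $w\mapsto wj$ commutes with $R_1=V_1$. So $T_1$ has a self-joining carried by $\{w'=wj\}$: take $z$ and $z'$ uniform, and independent of each other and of $w$. Let $\lambda$ be an ergodic component carried by the same set. By (a), $\bar\lambda$ is an ergodic self-joining of $\mathcal T$. It is not the product measure, because $y'=y$ almost surely.

By (1), $\lambda_s$ is carried by $\{w'=wjd_{2s}\}$. Its first marginal is $\mu$ for every $s$. Hence, under $\bar\lambda$,
$$
w'=wjd_u,\qquad\text{where $u\in\mathbb R/\mathbb Z$ is uniform and independent of $x$.}
$$
Take $f=z'$. By (2),
$$
f\circ(T_t\times T_t)\cdot\bar f=\varphi_t(w')=\varphi_t(wj)\,e\big(uN_t(w)\big).
$$
For $t\ge1$, $N_t(w)$ is a positive integer. Integrating in $u$ gives
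$$
E\big(f\circ(T_t\times T_t)\cdot\bar f\ \big|\ x\big)=0\qquad\text{for every } t\ge1 .
$$
So $f$ is weakly mixing over the first coordinate, while $|f|=1$. By (F2), $\bar\lambda$ is not isometric over that coordinate. This proves Theorem B. ∎

**Where the argument of [K] fails.** Proposition 3.16 of [K] (in §3.3.1) includes the converse of the isometric case of Lemma 2. The joining above contradicts that converse. The proof in [K] takes an ergodic component of an $N$-fold joining, with marginals $\widetilde\nu\circ T_{t_i}$. It deduces $t_i=0$ from the equality $\nu\circ T_{t_i}=\nu$ on the base. In the application to self-joinings the base measure is flow-invariant, so this equality does not restrict $t_i$.

## 5. Proof of Theorem C

Necessity follows from Theorem A, since all but countably many times are ergodic. We prove sufficiency. (Two rationally independent times also appear in [K, Lemma 3.3], for 2-fold simplicity.)

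### Flows that are not weakly mixing

After rescaling, suppose that $T_1$ is ergodic and 2-QS. Let $\kappa:X\to K$ be its Kronecker factor, a rotation on a compact abelian group. By Lemma 1, this is also the Kronecker factor of the flow.

Write $\mu=\int_K\mu_c\,dc$. The ergodic components of $\mu\otimes\mu$ under $T_1\times T_1$ are the measures $\int_K\mu_c\otimes\mu_{c+k}\,dc$, for almost every $k\in K$ [F]. Fix one of them. It differs from the non-ergodic measure $\mu\otimes\mu$, so it is isometric over the first coordinate.

In this joining $E(g(x')\mid x)=\int g\,d\mu_{\kappa(x)+k}$, which has the same norm as $E(g|K)$. So if $f$ is weakly mixing over $K$ for $T_1$, then $f(x')$ is weakly mixing over the first coordinate, and hence $f=0$. By (F2) and Lemma 1, the flow $X$ is isometric over $K$.

In any ergodic self-joining $X_1\vee X_2$ of the flow, the two copies of each eigenfunction are proportional. So the two copies of $K$ coincide. By (F1), $X_1\vee X_2$ is isometric over $X_1\vee K=X_1$, and likewise over $X_2$.

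### Weakly mixing flows

We may assume $a,b>0$. Let $Z$ be a non-product ergodic self-joining of $\mathcal T$, and let $X$ denote either coordinate factor. Write $C_a$ for the translation flow on $\mathbb R/a\mathbb Z$.

Apply (b), (c) and the suspension in Lemma 3 to $T_a$. This gives an ergodic extension $Z\vee C_a$ of $Z$ that is isometric over $X\vee C_a$. Do the same for $b$, and let $\widetilde Z=Z\vee C_a\vee C_b$ be an ergodic joining of these two extensions over $Z$. Denote its flow by $(S_t)$. By (F1), $\widetilde Z$ is isometric over each of
$$
Y_1=X\vee C_a,\qquad Y_2=X\vee C_b .
$$
The factors $X,C_a,C_b$ are independent, since $X$ is weakly mixing and $a/b\notin\mathbb Q$. So $Y_1$ and $Y_2$ are relatively independent over $X$.

Let $f\in L^\infty(\widetilde Z)$ be weakly mixing over $X$. We claim that, for all bounded $h,h'$,
$$
\big\|E\big(h\,E(h'\cdot f\circ S_t\mid Y_2)\ \big|\ Y_1\big)\big\|_2\quad\text{has mean zero in } t. \tag{3}
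$$
We may replace $h$ by $E(h|Y_1\vee Y_2)$. The function inside the norm is linear and $L^2$-continuous in $h$, uniformly in $t$. So it suffices to treat $h=pq$ with $p\in L^\infty(Y_1)$ and $q\in L^\infty(Y_2)$. By relative independence the function is then $p\,E(qh'\cdot f\circ S_t\mid X)$, and (3) follows.

Write $\widetilde Z=Y_i\times G_i/H_i$ for $i=1,2$. Choose a finite-dimensional $G_i$-invariant space of continuous functions on $G_i/H_i$, with orthonormal basis $(v_{ik})_k$. The fibrewise projection
$$
P_ig=\sum_k v_{ik}\,E(\bar v_{ik}g\mid Y_i)
$$
commutes with the flow. So $\|P_1P_2(f\circ S_t)\|_2$ is constant in $t$. By (3) it has mean zero, whence $P_1P_2f=0$.

By the Peter–Weyl theorem, we can let $P_1$ and $P_2$ tend strongly to the identity. Thus $f=0$. In particular, $Z$ has no nonzero bounded function that is weakly mixing over $X$. By (F2), $Z$ is isometric over $X$. ∎
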